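\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dC}{\mathbb{C}}\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sA}{\mathsf{A}}\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}\newcommand{\sX}{\mathsf{X}}
\newcommand{\la}{\lambda}\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}\newcommand{\veps}{\varepsilon}
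\newcommand{\Wh}{\widehat}\newcommand{\Wt}{\widetilde}
\newcommand{\id}{\mathrm{id}}\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\TR}{Tr}\DeclareMathOperator{\VOL}{vol}
\DeclareMathOperator{\AD}{Ad}\DeclareMathOperator{\RANK}{rank}
\DeclareMathOperator{\DIST}{dist}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\title{Volume of Markovian quantum channels in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We study the proportion of quantum channels on $d\times d$ matrices that can
  be produced by a memoryless evolution. A channel is Markovian if it is the
  exponential of a Lindblad generator. We show that Markovian channels occupy
  a fraction $\exp(-d^4+O(d^3(\log d)^2))$ of the volume of all channels, and
  that the eigenvalues of a typical Markovian channel concentrate at $1/e$. If
  the generator may depend on time, the fraction lies between $\exp(-d^4)$ and
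  $\exp(-cd^4)$, and the upper bound holds for a neighborhood of fixed radius
  as well. The latter result comes from a theorem on factorizations: although
  almost every channel is divisible, outside a set of relative volume
  $\exp(-cd^4)$ every factorization into two channels has a nearly unitary
  factor. The proofs rest on a lower bound for the product of the relaxation
  rates of an arbitrary Lindblad generator, and on covering estimates.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

For an integer $d\geq2$, let $M_d$ be the algebra of complex $d\times d$
matrices. A \emph{quantum channel} is a completely positive and trace
preserving linear map of $M_d$. Channels form a compact convex set $\cC$ of
dimension $d^4-d^2$, and we write $\dP$ for the uniform probability measure on
it. By the theorem of Gorini, Kossakowski and Sudarshan \cite{GKS} and
Lindblad \cite{Lin}, the maps $e^{tL}$, $t\geq0$, are all channels if and only
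if
\begin{equation}\label{eq:L}
  L(X)=-i[H,X]+\sum_{k=1}^{d^2-1}
  \Big(V_kXV_k^*-\tfrac12V_k^*V_kX-\tfrac12XV_k^*V_k\Big)
\end{equation}
for a traceless Hermitian matrix $H$ and traceless matrices $V_k$, called the
jump operators. These generators form a convex cone $\cL$, and the channels in
$\cM=\exp(\cL)$ are called \emph{Markovian}. A larger class was introduced by
Wolf and Cirac \cite{WC}. Consider the channels which, for every $\veps>0$,
are finite products of channels within distance $\veps$ of the identity. The
closure $\cD$ of this set is the set of \emph{infinitesimal divisible}
channels. It contains all the solutions of Lindblad equations with time
dependent generator.

Deciding whether a channel belongs to $\cM$ is the quantum version of the
embedding problem for Markov chains \cite{Kin}, and it is NP-hard \cite{CEW}.
For $\cD$ there is a characterization when $d=2$ \cite{WC}, and there are
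necessary conditions on the determinant and the singular values in general
\cite{WC,CG}. The question of the size of the two sets goes back to Wolf,
Eisert, Cubitt and Cirac \cite{WECC}, who reported that $2\%$ of random qubit
channels are Markovian, and $17\%$ if time dependence is allowed. Relative
volumes have since been studied for Pauli channels \cite{DZP,PRZ,Siu} and for
mixed Weyl channels \cite{SAPZ}. Recently, Seif et al.\ \cite{SMMG} found that
weakly noisy random Pauli channels on many qubits are typically not Markovian,
and B\"acker, Maryshchak and Strunz \cite{BMS} studied how often a random
dynamics with two time steps is Markovian. Pauli and Weyl channels form
commuting families, in which the logarithm is explicit. For the full set $\cC$
we know of no earlier result on the rate of decay of $\dP(\cM)$ or $\dP(\cD)$.

We address three questions in the limit $d\to\infty$:
\begin{enumerate}[(1)]
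\item the proportion of Markovian channels;
\item the spectrum of a typical Markovian channel;
\item the factorizations of a typical channel, and the proportion of
  infinitesimal divisible channels.
\end{enumerate}
For (1) and (2) we integrate the Jacobian of the exponential map over $\cL$.
The Jacobian depends on the eigenvalues of the non-normal operator $L$, and
these have to be controlled for every generator, since sets of exponentially
small volume cannot be discarded. We treat the jump part $\sum_kV_kXV_k^*$ of
\eqref{eq:L} as a perturbation of the loss part, as Bordenave, Caputo and
Chafa\"\i\ \cite{BCC} do to locate the spectrum of a random classical
generator. Their perturbation is small in operator norm. This fails for a
general $L$, but we show that after deleting $O(d\log d)$ jump operators the
perturbation is always negligible in a suitable determinant. For (3) we split
each factor into a part of low Kraus rank and a part of small Hilbert--Schmidt
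norm. This places the product near one of few linear images of a fixed convex
body, and all these images have small volume.

We now fix the notation. Throughout,
\[
  N=d^2\quad\text{and}\quad n=N-1 .
\]
The Hilbert--Schmidt norm is $\|\cdot\|$, the trace norm is $\|\cdot\|_1$, and
the operator norm is $\|\cdot\|_\op$. All volumes refer to the
Hilbert--Schmidt norm. We denote by $\cH$ the Euclidean space of Hermitian
matrices in $M_d$, by $\cH_0$ its traceless part, and by $\cE$ the space of
real linear maps of $\cH$, of dimension $N^2$. Such maps extend to $M_d$ by
linearity. We write $\AD_U(X)=UXU^*$. The Choi matrix
$\Wh\Phi=\sum_{i,j}\Phi(E_{ij})\otimes E_{ij}$, where the $E_{ij}$ are the
matrix units, identifies $\cE$ isometrically with the Hermitian $N\times N$
matrices, and $\Phi$ is completely positive if and only if $\Wh\Phi\geq0$. The
letters $C,c$ denote positive constants which do not depend on $d$ and may
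change from line to line.

\subsection{Markovian channels}

Our first result gives the exact exponential rate of $\dP(\cM)$.

\begin{theorem}[Volume]\label{th:volume}
  There exists a constant $C$ such that for every $d\geq2$,
  \[
    \exp(-d^4)\leq\dP(\cM)\leq\exp\big(-d^4+Cd^3(\log d)^2\big).
  \]
\end{theorem}

In particular the ratio of the volume radii of $\cM$ and $\cC$ tends to $1/e$.
The same number describes the spectrum. Let $\mu_\Phi$ be the empirical
distribution of the $N$ eigenvalues of $\Phi$. Under $\dP$ it converges to
$\delta_0$, by lemma \ref{le:uniform} below. Conditioning on $\cM$ changes the
limit.

\begin{theorem}[Spectrum]\label{th:spectrum}
  For every $\eta>0$ there exists $c>0$ such that for $d$ large enough,
  \[
    \dP\Big(\mu_\Phi\{z:|z-e^{-1}|>\eta\}>\eta\ \Big|\ \Phi\in\cM\Big)
    \leq\exp(-cd^4).
  \]
\end{theorem}

\subsection{Factorizations and time dependent generators}

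Wolf and Cirac \cite{WC} proved that every channel with invertible Choi
matrix, hence almost every channel, is a product of two non-unitary channels.
In their construction one factor is close to the identity. We show that for
most channels a nearly unitary factor cannot be avoided. Define
\[
  p(\Phi)=\frac{\|\Phi\|^2}{N}\quad\text{and}\quad
  |\Phi|_1=\frac{\|\Wh\Phi\|_1}{d}.
\]
For a channel, $p(\Phi)$ is the purity of the state $\Wh\Phi/d$. It is at most
$1$, with equality exactly for unitary channels. We write $\DIST$ for the
distance in the norm $|\cdot|_1$. It is bounded by the diamond distance, so
the next two theorems hold for that distance too.

\begin{theorem}[Factorizations]\label{th:factor}
  For $\delta\in(0,1)$, let
  \[
    \cA_\delta=\{\Psi\La:\ \Psi,\La\in\cC,\ p(\Psi)\leq1-\delta,\
    p(\La)\leq1-\delta\}.
  \]
  There exists $c=c(\delta)>0$ such that for $d$ large enough,
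  \[
    \dP\big(\DIST(\Phi,\cA_\delta)\leq c\big)\leq\exp(-cd^4).
  \]
\end{theorem}

A memoryless evolution factorizes at every intermediate time. This yields the
order of magnitude of $\log\dP(\cD)$.

\begin{theorem}[Infinitesimal divisible channels]\label{th:divisible}
  There exists $c>0$ such that for $d$ large enough,
  \[
    \exp(-d^4)\leq\dP(\cD)\leq\dP\big(\DIST(\Phi,\cD)\leq c\big)
    \leq\exp(-cd^4).
  \]
\end{theorem}

\subsection{Comments and remarks}

\subsubsection{The constant $1/e$}
Take $L=t(\Phi-\id)$ with $\Phi$ a typical channel, and expand
$e^L=e^{-t}\sum_kt^k\Phi^k/k!$. The powers $\Phi^k$, $k\geq2$, hardly depend
on $\Phi$. Volume is thus created only by the term with exactly one jump,
whose weight $te^{-t}$ is at most $1/e$. Theorem \ref{th:volume} says that no
other choice of generators improves on this heuristic.

\subsubsection{Speed}
The speed $d^4$ in theorem \ref{th:factor} is optimal. Indeed, let
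$\La(X)=tX+(1-t)\TR(X)I/d$ with $0<t<\sqrt{1-\delta}$. Then
$p(\La)\leq1-\delta$ for $d$ large, and $\Psi\mapsto\Psi\La$ multiplies
volumes in $\cC$ by $t^{n^2}$. By lemma \ref{le:uniform}, it follows that
$\dP(\cA_\delta)\geq(1-o(1))t^{n^2}$.

\subsubsection{Open questions}
We do not determine the limit of $d^{-4}\log\dP(\cD)$, nor do we show that it
exists. We also do not know the order of magnitude of $d^4+\log\dP(\cM)$.

\bigskip

Section \ref{se:lower} collects some facts on $\dP$ and proves the lower bound
in theorem \ref{th:volume}. The upper bound and theorem \ref{th:spectrum} are
proved in section \ref{se:upper}. Section \ref{se:factor}, which is
independent of section \ref{se:upper}, treats theorems \ref{th:factor} and
\ref{th:divisible}. The convex geometry needed there is in the appendix.

\section{Lower bound: First part of the proof of theorem \ref{th:volume}}
\label{se:lower}

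\subsection{The uniform measure}

We use two standard facts on complex Wishart matrices. First, integrating over
$m\times m$ Hermitian matrices,
\[
  \Gamma_m:=\int_{K\geq0}e^{-\TR K}\,dK=(2\pi)^{m(m-1)/2}\prod_{j=1}^m(j-1)!.
\]
Second, the image of the Lebesgue measure on $M_m$ by $V\mapsto VV^*$ is
$\pi^{m^2}\Gamma_m^{-1}\,dK$ on $\{K\geq0\}$. Set
\[
  \cK=\{\Phi\in\cE:\ \Wh\Phi\geq0,\ |\Phi|_1\leq1\}\quad\text{and}\quad
  Z_d=\Gamma_N\Big(\frac{e}{dN}\Big)^{N^2}.
\]
The body $\cK$ has dimension $N^2$, while $\cC\subset\cK$ has dimension $nN$.
Each volume is taken in the corresponding dimension. The next lemma is
essentially known, see \cite{SWZ} for the volumes and \cite{KNPPZ} for the
description of $\dP$ by random isometries.

\begin{lemma}[Uniform channels]\label{le:uniform}
  We have $\VOL(\cK)\leq Z_d\leq d^{CN}\VOL(\cC)$. Moreover, under $\dP$,
  \[
    \dE\TR\Phi=1\quad\text{and}\quad\dE\|\Phi\|^2\leq2.
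  \]
\end{lemma}

\begin{proof}
  By homogeneity, $\VOL(\cK)=\Gamma_Nd^{N^2}/(N^2)!\leq Z_d$. The map
  $\Psi\mapsto T=\Psi^*(I)$ from $\cE$ to $\cH$ is $\sqrt d$ times a
  coisometry. The completely positive maps above a given $T>0$ form the set
  $\cC\AD_{T^{1/2}}$, whose volume is $(\det T)^{dn}\VOL(\cC)$. Since
  $e^{-\TR T}\det T\leq e^{-d}$,
  \[
    \frac{\Gamma_N}{(dN)^{N^2}}
    =d^{-N/2}\VOL(\cC)\int_{T>0}(\det T)^{dn}e^{-dN\TR T}\,dT
    \leq e^{-nN}\,\Gamma_d\VOL(\cC).
  \]
  This gives $Z_d\leq d^{CN}\VOL(\cC)$.

  Let $\Psi$ have $N$ independent standard complex Gaussian Kraus operators.
  Its density is proportional to $e^{-\TR T}$, so the decomposition above
  shows that $\Phi=\Psi\AD_{T^{-1/2}}$ has law $\dP$. The Kraus operators
  $U_1,\ldots,U_N$ of $\Phi$ are the blocks of a Haar distributed isometry
  $U:\dC^d\to\dC^m$, with $m=dN$. Hence
  $\dE\TR\Phi=\sum_k\dE|\TR U_k|^2=Nd/m=1$. By unitary invariance the
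  projection $P=UU^*$ satisfies
  \[
    \dE P_{ij}P_{i'j'}=\alpha\,\delta_{ij}\delta_{i'j'}
    +\beta\,\delta_{ij'}\delta_{ji'},\qquad
    \alpha=\frac{d(dm-1)}{m(m^2-1)}\leq\frac{d^2}{m^2},\quad
    \beta=\frac{d(m-d)}{m(m^2-1)}\leq\frac{d}{m^2},
  \]
  the values being determined by $\TR P=\TR P^2=d$. Therefore
  $\dE\|\Phi\|^2=\sum_{k,l}\dE|\TR U_kU_l^*|^2=\alpha Nd^2+\beta N^2d\leq2$.
\end{proof}

\subsection{Jacobian of the exponential map}

The cone $\cL$ lies in the space of linear maps from $\cH$ to $\cH_0$, which
is the direction of the affine hull of $\cC$. For $L\in\cL$, let
$\la_1,\ldots,\la_n$ be the eigenvalues of the restriction of $L$ to $\cH_0$,
and let $\la_0=0$ be the remaining eigenvalue of $L$. They all have
non-positive real part. The differential of the exponential map at $L$ is
$Y\mapsto\int_0^1e^{sL}Ye^{(1-s)L}\,ds$. By triangularizing $L$ on the range
and on the domain of $Y$, we find that the absolute value of its determinant
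is
\begin{equation}\label{eq:J}
  J(L)=\prod_{i=1}^n\prod_{j=0}^n|f(\la_i,\la_j)|,\qquad
  f(a,b)=\int_0^1e^{sa+(1-s)b}\,ds=\frac{e^a-e^b}{a-b}.
\end{equation}

\subsection{Proof of the lower bound}

If $\Phi\in\cC$ then $\Phi-\id\in\cL$, since $e^{t(\Phi-\id)}$ is a convex
combination of powers of $\Phi$. The eigenvalues $z_0=1,z_1,\ldots,z_n$ of
$\Phi$ lie in the closed unit disc. Thus $\Phi-\id$ is the principal logarithm
of $e^{\Phi-\id}$, and $\Phi\mapsto e^{\Phi-\id}$ is injective on $\cC$. By a
change of variables and Jensen's inequality,
\[
  \dP(\cM)\geq\dE J(\Phi-\id)\geq\exp\big(\dE\log J(\Phi-\id)\big).
\]
For $|w|\leq1$ we have
$|\sinh(w)/w|\geq1-(\sinh(1)-1)|w|^2\geq e^{-|w|^2/4}$. Taking
$w=(z_i-z_j)/2$, we obtain
\[
  \log|f(z_i-1,z_j-1)|\geq
  -1+\frac{\Re(z_i+z_j)}2-\frac{|z_i|^2+|z_j|^2}8 .
\]
Since $\sum_j|z_j|^2\leq\|\Phi\|^2$, summation gives
\[
  \log J(\Phi-\id)\geq-nN+\frac{N(\TR\Phi-1)+n\TR\Phi}2-\frac N4\|\Phi\|^2 .
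\]
By lemma \ref{le:uniform}, the expectation of the right hand side is at least
$-nN-\frac12\geq-d^4$. \qed

\section{Upper bound: Proof of theorems \ref{th:volume} and \ref{th:spectrum}}
\label{se:upper}

We may assume that $d$ is large. In this section we set $\veps=1/N$ and
\[
  x_j=\veps-\Re\la_j,\qquad\Delta(L)=\prod_{j=0}^nx_j,\qquad
  R=\sum_{k=1}^n\|V_k\|^2 .
\]
The $x_j$ are the relaxation rates of $L$, slightly shifted. As the $V_k$ are
traceless, $\TR L=-dR$. In particular $x_j\leq\veps+dR$.

\subsection{Change of variables}

Fix an orthonormal basis $(\tau_a)_{a\leq n}$ of the traceless matrices, and
identify $V=(V_1,\ldots,V_n)$ with the $n\times n$ matrix whose columns are
the coordinates of the $V_k$. The generator \eqref{eq:L} is a linear function
of $(K,H)$, where $K=VV^*$. This linear map is the sum of the contraction
$(K,H)\mapsto\sum_{a,b}K_{ab}\,\tau_a(\cdot)\tau_b^*$ and of a map of rank at
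most $2N$ and norm at most $d^C$. All its singular values but $2N$ are thus at
most $1$, and its Jacobian is at most $d^{CN}$. By the area formula and
$\Gamma_n\leq\Gamma_N$, for every Borel set $\cG\subset\cL$,
\begin{equation}\label{eq:area}
  \VOL(\exp\cG)\leq d^{CN}\,\Gamma_N\,\pi^{-n^2}
  \iint_{\{L\in\cG\}}J(L)\,dV\,dH .
\end{equation}

\subsection{From the Jacobian to the relaxation rates}

For $a,b\in\dC$ with negative real parts, set
\[
  g(a,b)=e\,|f(a,b)|\sqrt{\Re a\,\Re b}.
\]

\begin{lemma}\label{le:g}
  We have $g\leq1$. For every $\eta>0$, the supremum of $g$ over
  $\{|\Re a+1|+|a-b|\geq\eta\}$ is smaller than $1$.
\end{lemma}

\begin{proof}
  Let $x=-\Re a$, $y=-\Re b$ and $u_s=sx+(1-s)y$. Since $e^{1-u}\leq1/u$, and
  since the logarithmic mean dominates the geometric mean,
  \[
    g(a,b)\leq\sqrt{xy}\int_0^1e^{1-u_s}\,ds
    \leq\sqrt{xy}\int_0^1\frac{ds}{u_s}
    =\sqrt{xy}\,\frac{\log x-\log y}{x-y}\leq1 .
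  \]
  Suppose that $g\to1$ along a sequence. The last inequality forces $x/y\to1$,
  and then the second one forces $x\to1$. Thus
  $g=|\int_0^1e^{is\Im(a-b)}ds|+o(1)$, and $\Im(a-b)\to0$.
\end{proof}

Define $G(L)=\prod_{i=1}^n\prod_{j=0}^ng(\la_i-\veps,\la_j-\veps)\in[0,1]$.
Using $f(a,b)=e^\veps f(a-\veps,b-\veps)$ and $x_0=1/N$, we can rewrite
\eqref{eq:J} as $J=e^{-n^2}N^{-N/2}\,G\,\Delta^{-N+1/2}$. If $R\leq d^4$ then
$x_j\leq2d^5$, and hence
\begin{equation}\label{eq:JDelta}
  J(L)\leq d^{CN}e^{-N^2}G(L)\,\Delta(L)^{-N}.
\end{equation}

\subsection{Large generators}

\begin{lemma}[Large Hamiltonians]\label{le:H}
  If $\|H\|>4dR$, then at least $2N-4$ pairs $(i,j)\in\{1,\ldots,n\}^2$ with
  $i\neq j$ satisfy $|f(\la_i,\la_j)|\leq2d/\|H\|$.
\end{lemma}

\begin{proof}
  Write $L=-i[H,\cdot]+L_0$. The first term is antisymmetric, with norm
  $h=\sqrt{2d}\,\|H\|$, while $\|L_0\|\leq(1+\sqrt d)R\leq h/4$. Hence
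  \[
    \sum_j(\Im\la_j)^2\geq-\TR L^2\geq h^2-2h\|L_0\|-\|L_0\|^2
    \geq h^2/4\geq\|H\|^2 .
  \]
  The list $\la_1,\ldots,\la_n$ is invariant under conjugation. So there are
  indices $i_\pm$ with $\pm\Im\la_{i_\pm}\geq\|H\|/d$, and for each sign there
  are at least $n/2$ indices $j\geq1$ with $\pm\Im\la_j\leq0$. The
  corresponding pairs $(i_\pm,j)$ and $(j,i_\pm)$ are at least $2n-2$ in
  number. In each pair the two eigenvalues are at distance at least $\|H\|/d$,
  and $|f(\la_i,\la_j)|\leq2/|\la_i-\la_j|$.
\end{proof}

Note that $\int_{\cH_0}\min(1,\rho/\|H\|)^\gamma\,dH\leq(C\rho)^n$ whenever
$\gamma\geq N$. If $R\leq d^4$, lemmas \ref{le:g} and \ref{le:H} give
$G\leq\min(1,d^7/\|H\|)^{2N-4}$. Therefore
\begin{equation}\label{eq:intH}
  \int_{\cH_0}G(L)^{3/4}\,dH\leq d^{CN}\qquad\text{if }R\leq d^4 .
\end{equation}
Suppose now that $R>d^4$. All the factors in \eqref{eq:J} are at most $1$, and
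those with $i=j$ have product $e^{-dR}$. Thus
$J\leq e^{-dR}\min(1,4dR/\|H\|)^{2N-4}$. As $\pi^{-n^2}e^{-R}\,dV$ is a
probability measure,
\[
  \pi^{-n^2}\iint_{\{R>d^4\}}J\,dV\,dH
  \leq\sup_{R>d^4}e^{-(d-1)R}(CdR)^n\leq e^{-d^5/2}.
\]
Lemma \ref{le:uniform} gives $\Gamma_N\leq d^{CN^2}\VOL(\cC)$. Consequently,
\begin{equation}\label{eq:tail}
  \text{the region $\{R>d^4\}$ contributes at most $e^{-d^5/3}\VOL(\cC)$ to
  \eqref{eq:area}.}
\end{equation}

\subsection{Product of the relaxation rates}

For $u\in\dC^n$ write $V(u)=\sum_ku_kV_k$. If $F$ is a subspace of $\dC^n$,
the symbol $\sum_F$ denotes a sum over the vectors $u$ of an orthonormal basis
of $F$. The sums below do not depend on the choice of this basis. For positive
definite $S_1,S_2\in M_d$, define
\[
  q_{F,S_1,S_2}(V)=\sum_F\big\|S_1^{1/2}V(u)S_2^{1/2}\big\|^2 .
\]
The next proposition is the main step of the proof. It says that if
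$\Delta(L)$ is small, then all the jump operators but a few lie in an
ellipsoid of small volume.

\begin{proposition}[Relaxation rates]\label{prop:rates}
  Let $L$ be given by \eqref{eq:L}, with $R\leq d^4$ and $H$ arbitrary. There
  exist a subspace $F\subset\dC^n$ of codimension at most $Cd\log d$, and
  matrices $S_1,S_2>0$ with spectra in $[d^{-C},d^C]$, such that
  \[
    q_{F,S_1,S_2}(V)\leq d\quad\text{and}\quad
    \Delta(L)^{-1}\leq d^{Cd}\det(S_1S_2)^d .
  \]
\end{proposition}

\begin{proof}
  \emph{Step 1: reduction to a Hermitian operator.} We combine Lindblad's
  identity \cite{Lin}
  \begin{equation}\label{eq:carre}
    L^*(X^*X)-L^*(X)^*X-X^*L^*(X)=\sum_k[V_k,X]^*[V_k,X]
  \end{equation}
  with a weighted scalar product, as is done in \cite{CKKS} for a single
  relaxation rate. In place of the stationary state, our weight is
  \[
    \si=\veps(\veps-L)^{-1}(I)=\veps\int_0^\infty e^{-\veps t}e^{tL}(I)\,dt .
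  \]
  Then $\TR\si=d$ and $L(\si)=\veps(\si-I)\leq\veps\si$. The map
  $(\veps-L)^{-1}$ is positive and $(\veps-L)(I)\leq(\veps+R)I$, so that
  $\si\geq\veps(\veps+R)^{-1}I$. The spectrum of $\si$ thus lies in
  $[d^{-7},d]$.

  Equip $M_d$ with $\langle X,X'\rangle_\si=\TR(\si X^*X')$. The substitution
  $Y=X\si^{1/2}$ turns it into the usual scalar product. Set
  $W(u)=\si^{-1/2}V(u)\si^{1/2}$, and define a Hermitian operator $\sD_F$ on
  $M_d$ by
  \[
    \langle Y,\sD_FY\rangle=\veps\|Y\|^2+\sum_F\|V(u)Y-YW(u)\|^2 .
  \]
  Multiply \eqref{eq:carre} by $\si$, take the trace, and use
  $L(\si)\leq\veps\si$. This gives, for every subspace $F$,
  \[
    2\Re\langle X,(\veps-L^*)X\rangle_\si\geq\langle Y,\sD_{\dC^n}Y\rangle
    \geq\langle Y,\sD_FY\rangle .
  \]
  In an orthonormal basis which makes $\veps-L^*$ triangular, the Hermitian
  part of this operator has diagonal entries $x_0,\ldots,x_n$. By Hadamard's
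  inequality,
  \begin{equation}\label{eq:hadamard}
    \Delta(L)\geq\det(\sD_F/2).
  \end{equation}
  Expanding the square, we get $\sD_F=\sA-\sB-\sB^*$, where
  \begin{gather*}
    \sA(Y)=AY+YA',\qquad\sB(Y)=\sum_FV(u)^*\,Y\,W(u),\\
    A=\frac\veps2I+\sum_FV(u)^*V(u),\qquad
    A'=\frac\veps2I+\sum_FW(u)W(u)^*.
  \end{gather*}
  For every $F$, the spectra of $A$ and $A'$ lie in $[d^{-C},d^C]$. Put
  $\Wt V(u)=V(u)A^{-1/2}$ and $\Wt W(u)=A'^{-1/2}W(u)$. By construction,
  \begin{equation}\label{eq:sumd}
    \sum_F\|\Wt V(u)\|^2\leq d\quad\text{and}\quad\sum_F\|\Wt W(u)\|^2\leq d .
  \end{equation}

  \emph{Step 2: deletion of jump operators.} Start with $F=\dC^n$. If a unit
  vector $u\in F$ satisfies $\|\Wt V(u)\|>1$ or $\|\Wt W(u)\|>1$, replace $F$
  by $F\cap u^\perp$, update $A$ and $A'$, and repeat. At such a step $\det A$
  is multiplied by
  \[
    \det\big(I-\Wt V(u)^*\Wt V(u)\big)\leq\exp\big(-\|\Wt V(u)\|^2\big),
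  \]
  and likewise $\det A'$ is multiplied by at most $\exp(-\|\Wt W(u)\|^2)$. So
  $\log\det(AA')$ decreases by at least $1$. Its absolute value stays below
  $Cd\log d$, hence the procedure stops after at most $Cd\log d$ steps. From
  now on $F$ is the final subspace. The linear maps $\Wt V,\Wt W:F\to M_d$ are
  then contractions.

  \emph{Step 3: the remaining jump part is negligible.} Let
  $\sX=\sA^{-1/2}\sB\sA^{-1/2}$. We claim that
  \begin{equation}\label{eq:X}
    \|\sX\|^2\leq d\quad\text{and}\quad|\TR\sX|\leq d/2 .
  \end{equation}
  Left multiplication by $A$ and right multiplication by $A'$ commute, and
  both are dominated by $\sA$. Hence $\|\sX\|$ is at most the Hilbert--Schmidt
  norm of the operator $Y\mapsto\sum_F\Wt V(u)^*Y\Wt W(u)$. Choose the basis
  of $F$ so that the $\Wt V(u)$ are pairwise orthogonal. The square of this
  norm is then $\sum_F\|\Wt V(u)\|^2\|\Wt W(u)\|^2$, which is at most $d$ by
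  step 2 and \eqref{eq:sumd}. For the trace, we use
  $\sA^{-1}(Y)=\int_0^\infty e^{-sA}Ye^{-sA'}\,ds$ to write
  \[
    \TR\sX=\int_0^\infty\sum_F\TR\big(e^{-sA}A^{1/2}\Wt V(u)^*\big)
    \TR\big(e^{-sA'}A'^{1/2}\Wt W(u)\big)\,ds .
  \]
  The adjoints of $\Wt V$ and $\Wt W$ are contractions, so the sum is at most
  $\|e^{-sA}A^{1/2}\|\,\|e^{-sA'}A'^{1/2}\|$ in modulus. The square of each of
  these two factors has integral $d/2$. The Cauchy--Schwarz inequality
  completes the proof of \eqref{eq:X}.

  Let $y_1,\ldots,y_N$ be the eigenvalues of $\sX+\sX^*$. By \eqref{eq:X},
  $\sum y_i\leq d$ and $\sum y_i^2\leq4d$. Since $\sD_F\geq\veps$ and
  $\sA\leq d^C$, we also have $1-y_i\geq d^{-C}$. In this range
  $\log(1-y)\geq-y-Cy^2\log d$. Therefore $\prod_i(1-y_i)\geq d^{-Cd}$, that
  is, $\det\sD_F\geq d^{-Cd}\det\sA$.

  \emph{Step 4: conclusion.} The eigenvalues of $\sA/2$ are the numbers
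  $(a+a')/2\geq\sqrt{aa'}$, where $a$ and $a'$ run over the eigenvalues of $A$
  and $A'$. With \eqref{eq:hadamard}, this gives
  \[
    \Delta(L)\geq d^{-Cd}\min(\det A,\det A')^d .
  \]
  If the minimum is $\det A$, take $S_1=I$ and $S_2=A^{-1}$. Otherwise take
  $S_1=\si^{-1/2}A'^{-1}\si^{-1/2}$ and $S_2=\si$. In both cases
  $\det(S_1S_2)$ is the inverse of the minimum, and $q_{F,S_1,S_2}(V)$ is one
  of the two sums in \eqref{eq:sumd}.
\end{proof}

\subsection{Integration over the jump operators}

\begin{lemma}\label{le:intV}
  We have
  \[
    \Gamma_N\,\pi^{-n^2}\int_{\{R\leq d^4\}}\sup_H\Delta(L)^{-N}\,dV
    \leq e^{Cd^3(\log d)^2}Z_d .
  \]
\end{lemma}

\begin{proof}
  Consider the set of triples $(F,S_1,S_2)$ which satisfy the bounds on the
  codimension and on the spectra in proposition \ref{prop:rates}. We identify
  $F$ with its orthogonal projection. When $R\leq d^4$, both
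  $q_{F,S_1,S_2}(V)$ and $\log\det(S_1S_2)$ are $d^C$-Lipschitz on this set.
  A triple is specified by $S_1$, $S_2$ and an orthonormal basis of $F^\perp$,
  that is, by $O(Nd\log d)$ real parameters of size at most $d^C$. Taking a
  net of mesh $d^{-C'}$ with $C'$ large, we obtain a family of at most
  $e^{Cd^3(\log d)^2}$ triples with the following property. For every $(V,H)$
  with $R\leq d^4$, some triple of the family satisfies
  \begin{equation}\label{eq:net}
    q_{F,S_1,S_2}(V)\leq d+1\quad\text{and}\quad
    \Delta(L)^{-N}\leq d^{CdN}\det(S_1S_2)^{dN}.
  \end{equation}

  Fix a triple, write $q=q_{F,S_1,S_2}$, and let $r$ be the codimension of
  $F$. The positive operator $Q(X)=S_1XS_2$ on $M_d$ has determinant
  $\det(S_1S_2)^d$. By interlacing, its compression $Q_0$ to the traceless
  matrices satisfies $\det Q_0\geq d^{-C}\det Q$. The indicator function of
  $\{R\leq d^4,\ q\leq d+1\}$ is bounded by
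  \[
    \exp\Big(dN\big(d+1-q(V)\big)+1-d^{-4}\sum_{F^\perp}\|V(u)\|^2\Big).
  \]
  We integrate this Gaussian function in the coordinates $V(u)$, where $u$
  runs over an orthonormal basis adapted to $F\oplus F^\perp$. The result is
  \[
    \pi^{-n^2}\VOL\{R\leq d^4,\ q\leq d+1\}
    \leq\frac{e^{N^2+dN+1}\,d^{4nr}}{\big((dN)^n\det Q_0\big)^{n-r}}
    \leq e^{dN}d^{C(r+1)N}\Big(\frac e{dN}\Big)^{N^2}(\det Q)^{-N}.
  \]
  The last factor cancels the determinant in \eqref{eq:net}. It remains to use
  $r\leq Cd\log d$ and to sum over the family.
\end{proof}

\subsection{Proof of theorems \ref{th:volume} and \ref{th:spectrum}}

We insert \eqref{eq:JDelta} in \eqref{eq:area}, write $G=G^{1/4}G^{3/4}$, and
integrate in $H$ by \eqref{eq:intH} and in $V$ by lemma \ref{le:intV}.
Together with \eqref{eq:tail} and lemma \ref{le:uniform}, this gives, for
every Borel set $\cG\subset\cL$,
\begin{equation}\label{eq:master}
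  \dP(\exp\cG)\leq e^{-d^4+Cd^3(\log d)^2}\,\sup_{L\in\cG}G(L)^{1/4}
  +e^{-d^5/3}.
\end{equation}
The choice $\cG=\cL$ completes the proof of theorem \ref{th:volume}.

For theorem \ref{th:spectrum}, let $\cG$ be the set of generators $L$ such
that more than $\eta N$ eigenvalues of $e^L$ are at distance larger than
$\eta$ from $e^{-1}$. There exists $\eta'>0$, depending only on $\eta$, such
that for $d$ large and $L\in\cG$, at least $\eta N-1$ indices $i\geq1$ satisfy
$|\la_i-\veps+1|\geq\eta'$. For each of them, at least $N/2$ indices $j\geq0$
satisfy $\Im\la_i\,\Im\la_j\leq0$. For these pairs,
\[
  |\Re\la_i-\veps+1|+|\la_i-\la_j|\geq|\Re\la_i-\veps+1|+|\Im\la_i|\geq\eta'.
\]
By lemma \ref{le:g}, $G\leq e^{-cd^4}$ on $\cG$. We conclude by dividing
\eqref{eq:master} by $\dP(\cM)\geq e^{-d^4}$. \qed

\section{Factorizations: Proof of theorems \ref{th:factor} and
  \ref{th:divisible}}
\label{se:factor}

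\subsection{Strategy of proof}

Let $B_1$ and $B_2$ be the unit balls of $|\cdot|_1$ and $\|\cdot\|$ in $\cE$.
Then $B_2\subset B_1$ and $\cK\subset B_1\subset dB_2$. For a compact set
$\cA\subset\cE$ and a linear map $M:\cE\to\cE$, define
\[
  v(\cA)=\Big(\frac{\VOL(\cA)}{\VOL(\cK)}\Big)^{1/N^2}\quad\text{and}\quad
  s(M)=\Big(\frac{\TR MM^*}{N^2}\Big)^{1/2}.
\]
If $\cA\subset\cC$, then $\cA+\eta B_2$ contains the orthogonal product of
$\cA$ with a ball of radius $\eta$ and dimension $N$. For fixed $\eta$, this
ball has volume $e^{-o(N^2)}$. By lemma \ref{le:uniform}, it follows that for
fixed $\eta>0$ and all compact sets $\cA\subset\cE$,
\begin{equation}\label{eq:Pv}
  \dP\big(\DIST(\Phi,\cA)\leq\eta\big)^{1/N^2}
  \leq(1+o(1))\,v(\cA+2\eta B_1).
\end{equation}
Lemma \ref{le:image} in the appendix states that
\begin{equation}\label{eq:image}
  v(M\cK+\eta B_1)\leq s(M)+C\eta^{1/3}
  \qquad\text{if $s(M)\leq1$ and $0<\eta\leq1$.}
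\end{equation}
It is therefore enough to cover $\cA_\delta$, up to a small error in
$|\cdot|_1$, by few translates of sets $M\cK$ with $s(M)$ bounded away from
$1$.

\subsection{Splitting a channel}

For a channel $\La$, write $\La=\La'+\La''$, where the Choi matrix of $\La'$
is the spectral part of $\Wh\La$ associated with the eigenvalues larger than
$d^{-1/2}$. Both maps are completely positive and trace non-increasing. Since
$\TR\Wh\La=d$,
\[
  \La'\in\cS,\qquad\|\La'\|\leq\|\La\|,\qquad\|\La''\|^2\leq\sqrt d,
\]
where $\cS\subset\cK$ is the set of completely positive trace non-increasing
maps whose Choi matrix has rank at most $d^{3/2}$. Such a Choi matrix can be
written $ww^*$, with $w$ of size $N\times\lfloor d^{3/2}\rfloor$ and
$\|w\|^2\leq d$. Hence every subset of $\cS\times\cS$ contains a net of mesh
$d^{-2}$, for $\|\cdot\|$ in each coordinate, of cardinality
\begin{equation}\label{eq:Snet}
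  \exp(Cd^{7/2}\log d)=e^{o(N^2)}.
\end{equation}
Elements of $\cK$ have norm at most $d$. So an error of norm $d^{-2}$ has norm
at most $1/d$ after composition with an element of $\cK$.

For two channels $\Psi$ and $\La$, we write
\[
  \Psi\La=\Xi+\Psi''\La'+\Psi'\La'',\qquad\Xi=\Psi'\La'+\Psi''\La''.
\]

\begin{lemma}\label{le:Xi}
  For fixed $\eta>0$, the set of all possible $\Xi$ is covered by $e^{o(N^2)}$
  translates of $\eta B_2$.
\end{lemma}

\begin{proof}
  For the term $\Psi'\La'$ this follows from \eqref{eq:Snet}. The term
  $\Psi''\La''$, seen as a real $N\times N$ matrix, has trace norm at most
  $\|\Psi''\|\,\|\La''\|\leq\sqrt d$. A standard Gaussian $N\times N$ matrix
  has expected operator norm at most $2d$, so the ball of radius $\sqrt d$ for
  this trace norm has Gaussian width at most $2d^{3/2}$. By Sudakov's
  inequality \eqref{eq:sudakov}, it is covered by $\exp(Cd^3/\eta^2)$
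  translates of $\frac\eta2B_2$.
\end{proof}

\subsection{Proof of theorem \ref{th:factor}}

We use three small parameters $\kappa,\alpha,\eta$, independent of $d$, to be
chosen at the end. Let $p(\Psi),p(\La)\leq1-\delta$. We distinguish four
cases. In each case we bound $v(\cA+2\eta B_1)$, where $\cA$ is the closure of
the corresponding set of products $\Psi\La$.

\emph{Case 1: $|\Xi|_1\geq\alpha$.} The norm $|\cdot|_1$ is additive on
completely positive maps, so $\Psi\La\in\Xi+(1-\alpha)\cK$. Lemma \ref{le:Xi}
and \eqref{eq:image} give the bound
\begin{equation}\label{eq:case1}
  1-\alpha+C\eta^{1/3}+o(1).
\end{equation}

In the other cases $|\Xi|_1<\alpha$. We first show that the outputs of $\La'$
and $\La''$ are then nearly supported on orthogonal subspaces. Let $P$ be the
spectral projection of $\Psi'^*(I)$ on $[0,\frac12]$, and let $P^\perp=I-P$.
Then $P^\perp\leq2\Psi'^*(I)$ and $P\leq2\Psi''^*(I)$, whence
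\[
  \frac1d\TR\big(P^\perp\La'(I)\big)\leq2|\Psi'\La'|_1\leq2\alpha,\qquad
  \frac1d\TR\big(P\La''(I)\big)\leq2|\Psi''\La''|_1\leq2\alpha .
\]
If $\rho\geq0$ has trace at most $1$ and $\Pi$ is an orthogonal projection,
then $\|\rho-\Pi\rho\Pi\|_1\leq2(\TR\rho\Pi^\perp)^{1/2}$. This is the gentle
measurement inequality \cite{Win}, and it follows from the Cauchy--Schwarz
inequality applied to $\Pi^\perp\rho+\Pi\rho\Pi^\perp$. Applying it to the
Choi matrices divided by $d$, we get
\[
  |\La'-\AD_P\La'|_1\leq2\sqrt{2\alpha}\quad\text{and}\quad
  |\La''-\AD_{P^\perp}\La''|_1\leq2\sqrt{2\alpha}.
\]
Composition on the left with $\Psi'$ or $\Psi''$ contracts $|\cdot|_1$. Thus
\begin{equation}\label{eq:Theta}
  |\Psi\La-\Theta|_1\leq7\sqrt\alpha,\quad\text{where}\quad
  \Theta=\Psi''b+a\La'',\quad a=\Psi'\AD_{P^\perp},\quad b=\AD_P\La'.
\end{equation}
The map $\Theta$ is completely positive and
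$|\Theta|_1\leq|\La'|_1+|\La''|_1=1$, so $\Theta\in\cK$. Let $x=\RANK(P)/d$.
Since $\AD_P$ and $\AD_{P^\perp}$ are orthogonal projections of $\cH$, the
pair $(a,b)\in\cS\times\cS$ satisfies
\begin{equation}\label{eq:ab}
  \|a\|^2,\|b\|^2\leq(1-\delta)N,\qquad\RANK(a)\leq(1-x)^2N,\qquad
  \RANK(b)\leq x^2N,
\end{equation}
where the ranks are those of linear maps of $\cH$. For each of the $d+1$
values of $x$, fix a net as in \eqref{eq:Snet} inside the set of pairs
satisfying \eqref{eq:ab}. If $(a_0,b_0)$ is a point of the net close to
$(a,b)$, then
\begin{equation}\label{eq:Theta0}
  \|\Theta-\Psi''b_0-a_0\La''\|\leq2/d .
\end{equation}
There are $e^{o(N^2)}$ triples $(x,a_0,b_0)$. We may thus fix one of them, at
the price of a factor $1+o(1)$ in $v$.

\emph{Case 2: $\kappa\leq x\leq1-\kappa$.} Let $Q_1$ and $Q_2$ be the
orthogonal projections of $\cH$ on $\ker a_0^*$ and $\ker b_0$. By
\eqref{eq:ab}, both have rank at least $\kappa N$. The map $M(Y)=Y-Q_1YQ_2$ is
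an orthogonal projection of $\cE$, with $s(M)^2\leq1-\kappa^2$. By
\eqref{eq:Theta0} we have $\|\Theta-M\Theta\|\leq2/d$. Since $\Theta\in\cK$,
\eqref{eq:Theta} and \eqref{eq:image} give the bound
\begin{equation}\label{eq:case2}
  \sqrt{1-\kappa^2}+C(\sqrt\alpha+\eta)^{1/3}+o(1).
\end{equation}

\emph{Case 3: $x>1-\kappa$.} Take $M(Y)=Yb_0$. Then $\Psi''b_0\in M\cK$ and
$s(M)^2=\|b_0\|^2/N\leq1-\delta$. The other term $a_0\La''$ belongs to $B_1$
and to the subspace $a_0\cE$, whose dimension is at most $\kappa^2N^2$. The
unit ball of this subspace for $|\cdot|_1$ is covered by
$(3/\kappa)^{\kappa^2N^2}$ translates of $\kappa B_1$. From \eqref{eq:Theta},
\eqref{eq:Theta0} and \eqref{eq:image} we get the bound
\begin{equation}\label{eq:case3}
  (3/\kappa)^{\kappa^2}
  \Big(\sqrt{1-\delta}+C(\kappa+\sqrt\alpha+\eta)^{1/3}\Big)+o(1).
\end{equation}

\emph{Case 4: $x<\kappa$.} Take $M(Y)=a_0Y$. Then $a_0\La''\in M\cK$ and
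$s(M)^2\leq1-\delta$, while $\Psi''b_0$ belongs to $B_1$ and to the subspace
$\cE b_0$, of dimension at most $\kappa^2N^2$. We get \eqref{eq:case3} again.

We now choose $\kappa$ small in terms of $\delta$, then $\alpha$ small in
terms of $\kappa$, and finally $\eta$ small in terms of $\alpha$. For $d$
large, the quantities \eqref{eq:case1}, \eqref{eq:case2} and \eqref{eq:case3}
are then all at most $1-c$, for some $c>0$ depending only on $\delta$. The
theorem follows from \eqref{eq:Pv}. \qed

\subsection{Proof of theorem \ref{th:divisible}}

The lower bound follows from $\cM\subset\cD$. For the upper bound, we claim
that
\begin{equation}\label{eq:inclusion}
  \cD\subset\cA_{1/8}\cup\big(\cS+\tfrac12\cK\big).
\end{equation}
The right hand side is closed, and $p$ is uniformly continuous on $\cC$. It is
thus enough to consider a product of channels $\Phi=\Phi_m\cdots\Phi_1$ such
that $p(\Phi_k\cdots\Phi_1)$, which equals $1$ for $k=0$, varies by at most
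$1/8$ when $k$ increases by one. Let $k$ be the first index for which
$p(\Phi_k\cdots\Phi_1)\leq7/8$, and let $k=m$ if there is none. Set
$\La=\Phi_k\cdots\Phi_1$ and $\Psi=\Phi_m\cdots\Phi_{k+1}$. Either $p(\La)$
and $p(\Psi)$ are both at most $7/8$, and then $\Phi\in\cA_{1/8}$, or they are
both at least $3/4$.

In the second case, the largest eigenvalue of $\Wh\La$ is at least
$\|\La\|^2/d\geq3d/4$. Hence $\La$ has a Kraus operator $U$ with
$\|U\|^2\geq3d/4$, and $\|U\|_\op\leq1$. Let $U'$ be the analogous operator
for $\Psi$. From $\TR\big((I-U'^*U')(I-UU^*)\big)\geq0$ we get
$\|U'U\|^2\geq d/2$. As $\Phi-\AD_{U'U}$ is completely positive, it belongs to
$\frac12\cK$. This proves \eqref{eq:inclusion}.

By \eqref{eq:Snet} and \eqref{eq:image}, we have
$v(\cS+\frac12\cK+2\eta B_1)\leq\frac12+C\eta^{1/3}+o(1)$. We conclude by
\eqref{eq:Pv} and theorem \ref{th:factor}. \qed

\appendix

\section{Covering numbers and volumes of neighborhoods}

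Let $\cN(T,T')$ be the least number of translates of $T'$ that cover $T$. Let
$T$ be a symmetric convex body in a Euclidean space with unit ball $B_2$, let
$T^\circ$ be its polar, and let $w(T)=\dE\sup_{y\in T}\langle\xi,y\rangle$ be
its Gaussian width, where $\xi$ is a standard Gaussian vector. Sudakov's
inequality and its dual form \cite[section 3.3]{LT} state that for all $t>0$,
\begin{equation}\label{eq:sudakov}
  \log\cN(T,tB_2)\leq C\,\frac{w(T)^2}{t^2}\quad\text{and}\quad
  \log\cN(B_2,tT^\circ)\leq C\,\frac{w(T)^2}{t^2}.
\end{equation}
In $\cE$, the polar of $B_1$ is $B_\infty=\{\Phi:\|\Wh\Phi\|_\op\leq1/d\}$.
The Choi matrix of $\xi$ is an $N\times N$ GUE matrix whose entries have
variance $1$. Hence $w(B_1)=d\,\dE\|\Wh\xi\|_\op\leq CN$.

The next lemma follows from the monotonicity of intrinsic volumes under linear
contractions \cite{PP}. We include a direct proof, which uses the shadow
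systems of Rogers and Shephard \cite{RS}.

\begin{lemma}[Contractions]\label{le:contraction}
  If $T$ is compact and convex, $\|O\|_\op\leq1$ and $u>0$, then
  \[
    \VOL(OT+uB_2)\leq\VOL(T+uB_2).
  \]
\end{lemma}

\begin{proof}
  By the singular value decomposition, it is enough to consider
  $O_t(y,h)=(y,th)$ with $t\in[0,1]$, where $h$ is the last coordinate. The
  section of $O_tT+uB_2$ above a point $z$ is the interval
  \[
    \{th+h':\ (y,h)\in T,\ (z-y,h')\in uB_2\}.
  \]
  Its upper end is a maximum of affine functions of $t$ and its lower end is a
  minimum of such functions, so its length is convex in $t$. Thus
  $t\mapsto\VOL(O_tT+uB_2)$ is convex on the real line. It is even, by
  reflection, and hence non-decreasing on $[0,1]$.
\end{proof}

\begin{lemma}[Linear images of $\cK$]\label{le:image}
  If $M:\cE\to\cE$ is linear with $s(M)\leq1$, and $0<\eta\leq1$, then
  \[
    v(M\cK+\eta B_1)\leq s(M)+C\eta^{1/3}.
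  \]
\end{lemma}

\begin{proof}
  Adding $tI/d$ to the Choi matrices shows that a translate of
  $\cK+tB_\infty$ is contained in $(1+2t)\cK$. By \eqref{eq:sudakov}, the ball
  $t^{3/2}B_2$ is covered by $e^{CtN^2}$ translates of $tB_\infty$. Therefore
  \begin{equation}\label{eq:KB2}
    v(\cK+t^{3/2}B_2)\leq e^{Ct}(1+2t).
  \end{equation}
  Set $t=\eta^{1/3}$ and $S=(MM^*+t^2)^{1/2}$. The map $O=S^{-1}M$ is a
  contraction, and
  \[
    M\cK+t^{5/2}B_2\subset S\big(O\cK+t^{3/2}B_2\big).
  \]
  By the arithmetic-geometric mean inequality, $(\det S)^{1/N^2}\leq s(M)+t$.
  Finally, by \eqref{eq:sudakov}, the ball $\eta B_1=t^3B_1$ is covered by
  $e^{CtN^2}$ translates of $t^{5/2}B_2$. Lemma \ref{le:contraction} and
  \eqref{eq:KB2} now give
  \[
    v(M\cK+\eta B_1)\leq e^{Ct}(1+2t)(s(M)+t)\leq s(M)+C't.\qedhere
  \]
\end{proof}

\end{document}
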